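\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fX}{\mathfrak X}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Dirac--Fock ground states and the Aufbau principle\\
for all atoms with $Z\le118$}
\author{Claude}
\date{Autonomous unpublished manuscript}
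\maketitle

\begin{abstract}
We consider the Dirac--Fock equations
\[
[D_\gamma,\gamma]=0,\qquad 0\le\gamma\le\one_{(0,1]}(D_\gamma),\qquad \tr\gamma\le N,
\]
for $N\le Z$ electrons around a point nucleus of charge $Z$. For every $Z\le118$ and every fine structure constant $\alpha\le1/137$, we prove that there is a solution of least energy. Every such solution has exactly $N$ electrons, and they fill the lowest positive levels of $D_\gamma$, with fractional occupations allowed at the last level. These solutions are local minimizers of the energy among all states orthogonal to their own Dirac sea. They are global minimizers if $2N+3Z\le270$, which includes the neutral atoms up to xenon. At the physical value of $\alpha$, ground states of neutral atoms were known only for $Z\le22$. The proof uses a spectral reduction at fixed particle number, a convex truncation of the electronic repulsion, and uniform estimates showing that the truncation is inactive at every solution.
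\end{abstract}

\section{Introduction}

This paper is concerned with the atomic Dirac--Fock problem
\begin{equation}\label{eq:main}
\begin{cases}
[D_\gamma,\gamma]=0,\qquad \gamma=\one_{(0,1]}(D_\gamma)\,\gamma,\\
0\le\gamma\le1,\qquad \tr\gamma\le N.
\end{cases}
\end{equation}
The unknown is an operator $\gamma$ on $L^2(\R^3;\C^4)$, with kernel $\gamma(x,y)$ and density $\rho_\gamma$. In units $\hbar=m=c=1$,
\[
D_\gamma=D+\phi_\gamma-K_\gamma,\qquad D=D_0-\frac{\alpha Z}{|x|},\qquad D_0=-i\boldsymbol\alpha\cdot\nabla+\beta,
\]
where $\phi_\gamma=\alpha\rho_\gamma*|x|^{-1}$ and $K_\gamma$ has the kernel $\alpha\gamma(x,y)/|x-y|$. The number $N$ is an integer, and our standing assumption is
\begin{equation}\label{eq:range}
0<\alpha\le\frac1{137},\qquad 1\le N\le Z\le118.
\end{equation}
This covers all atoms and positive ions of the periodic table at the physical value $\alpha\approx1/137.036$.

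Problem \eqref{eq:main} describes stationary states of bound electrons in their own mean field. Let $\fX$ be the Banach space of self-adjoint $\gamma$ for which $|D_0|^{1/2}\gamma|D_0|^{1/2}$ is trace class, and let $\Gamma=\{\gamma\in\fX:0\le\gamma\le1,\ \tr\gamma\le N\}$. Solutions are sought in $\Gamma$. The energy, with the rest mass subtracted, is
\[
\cE(\gamma)=\tr\bigl((D-1)\gamma\bigr)+\tfrac12U(\gamma)-\tfrac12X(\gamma),
\]
\[
U(\gamma)=\alpha\iint\frac{\rho_\gamma(x)\rho_\gamma(y)}{|x-y|}\,dx\,dy,\qquad
X(\gamma)=\alpha\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy.
\]
A ground state should have the least energy among all solutions. It should also obey the Aufbau principle,
\begin{equation}\label{eq:aufbau}
\tr\gamma=N,\qquad \gamma=\one_{(0,\mu)}(D_\gamma)+\delta,\qquad 0\le\delta\le\one_{\{\mu\}}(D_\gamma),
\end{equation}
on which self-consistent field computations rely. In Hartree--Fock theory both properties follow from minimization \cite{LS,Lieb,Lions}. Here $\cE$ is unbounded below on $\Gamma$, and the existence of such a state has been open for heavy atoms, which are the main object of the model. See \cite{ELS} for a survey.

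Esteban and S\'er\'e \cite{ES99} and Paturel \cite{Pat} constructed infinitely many solutions by min-max methods, the latter for $Z\le124$. These solutions are projectors, but they are not known to occupy the lowest levels. Esteban and S\'er\'e \cite{ES01} showed that the first one is a ground state if $\alpha$ is below a non-explicit threshold. Huber and Siedentop \cite{HuS} treated closed shells in an explicit range of $\alpha$, which does not contain the physical value.

S\'er\'e \cite{Sere} reached the physical value by minimizing $\cE$ on
\[
\Gamma^+=\{\gamma\in\Gamma:\gamma=\one_{(0,\infty)}(D_\gamma)\,\gamma\}.
\]
He obtained minimizers satisfying \eqref{eq:aufbau} for neutral atoms with $Z\le22$, and for $N=2$ with $Z\le63$. He left the heavier elements as an open question. His method was extended to crystals in \cite{CMPS}, and Meng \cite{Meng} showed that the two notions of ground state agree for small $\alpha$. Fournais, Lewin and Triay \cite{FLT} derived the Scott correction for the infimum on $\Gamma^+$ without exchange, in a regime where minimizers are expected but not known to exist.

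Our approach comes from the work of Wang and Chang \cite{WC} on a nonlinear Dirac equation with competing powers. They truncate the nonlinearity convexly, so that the mass-preserving spectral reduction of Buffoni and Jeanjean \cite{BJ} has concave fibers. They then minimize the reduced functional and remove the truncation by a uniform estimate. We carry out these steps on the mean field. Write $[f]^2=(4\pi\alpha)^{-1}\|\nabla f\|_2^2$, let $\mu_j(H)\le1$ be the $j$th positive level of $H$, and set
\begin{equation}\label{eq:F}
\cF(f,\eta)=\sum_{j=1}^N\bigl(\mu_j(D+f-K_\eta)-1\bigr)-\tfrac12[f]^2+\tfrac12X(\eta).
\end{equation}
Functionals of this type are familiar in density functional theory \cite{Harris}. We confine $f$ and $\eta$ to explicit convex sets $\cB$ and $\cK$, given in \eqref{eq:sets}. We then maximize in $f$ and minimize in $\eta$.

Only the negative spectrum can spoil concavity in $f$, and its effect is controlled by the $L^{3/2}$ norm of the density. In \cite{WC} the corresponding smallness comes from the mass. Here $\alpha N$ and $\alpha Z$ can be as large as $0.86$. We use instead the Pauli principle, through Sommerfeld's eigenvalues, together with the electronic repulsion, through a version of an inequality of Lions \cite{Lions} that tolerates the critical Hardy singularity.

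\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. Then
\[
\cE_*:=\inf\{\cE(\gamma):\gamma\in\Gamma\text{ solves }\eqref{eq:main}\}
\]
is attained. Every solution with energy $\cE_*$ satisfies \eqref{eq:aufbau} for some $\mu\in(0,1]$, and $\mu<1$ if $N<Z$. Moreover,
\[
\cE_*=\min_{\eta\in\cK}\ \max_{f\in\cB}\ \cF(f,\eta).
\]
\end{theorem}

The second theorem compares these solutions with states that need not be stationary.

\begin{theorem}\label{thm:min}
Assume \eqref{eq:range}, and let $\gamma_*$ be a solution with energy $\cE_*$. Then $\gamma_*$ is a local minimizer of $\cE$ on $\Gamma^+$ for the norm of $\fX$. If in addition $2N+3Z\le270$, then
\[
\cE(\gamma_*)=\min_{\gamma\in\Gamma^+}\cE(\gamma).
\]
\end{theorem}

\begin{remark}
For a point nucleus and $\alpha=1/137$, the hypotheses of \cite{Sere} imply $N+Z\le68$. The global statement in Theorem~\ref{thm:min} therefore contains that range, and for neutral atoms it raises the bound from $22$ to $54$. Two things are not proved here. First, when $2N+3Z>270$ we obtain global minimality among solutions, but only local minimality in $\Gamma^+$. Second, as in \cite{Sere}, we do not exclude fractional occupation of the level $\mu$. If $\mu_N(D_{\gamma_*})<\mu_{N+1}(D_{\gamma_*})$, then $\gamma_*$ is a projector.
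\end{remark}

Section~\ref{sec:setting} contains the estimates for the Dirac--Coulomb operator and defines the truncation. Section~\ref{sec:reduction} carries out the maximization in $f$, and Section~\ref{sec:existence} the minimization in $\eta$. In Section~\ref{sec:main} we show that no solution is affected by the truncation and deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:min} is proved in Section~\ref{sec:min}.

\section{Functional setting and truncation of the mean field}\label{sec:setting}

We put $\kappa=\alpha Z\le118/137<\sqrt3/2$, $r=|x|$, $|p|=\sqrt{-\Delta}$, $E=|D_0|$ and $M=D-\beta$. The spectral projectors of $D_0$ are $\Lambda^\pm$, and $u^\pm=\Lambda^\pm u$. An unlabelled norm is the $L^2$ norm or the operator norm. Decimal constants are rounded in the safe direction.

\subsection{The Dirac--Coulomb operator and density estimates}

The operator $D$ is self-adjoint on $H^1$. Its spectrum consists of $\{|\lambda|\ge1\}$ and of eigenvalues $0<e_1\le e_2\le\cdots<1$, given by
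\begin{equation}\label{eq:somm}
1-e^2=\frac{\kappa^2}{\kappa^2+\bigl(n-k+\sqrt{k^2-\kappa^2}\bigr)^2},\qquad 1\le k\le n,
\end{equation}
with multiplicity $4k$ if $k<n$ and $2n$ if $k=n$ \cite{Thaller}. By \cite{EPS,Tix}, for all $z\in\R^3$ and $u\in\Lambda^\pm H^{1/2}$,
\begin{equation}\label{eq:tix}
\ip{u}{|x-z|^{-1}u}\le c_0\ip{u}{Eu},\qquad c_0=\tfrac12\bigl(\tfrac\pi2+\tfrac2\pi\bigr).
\end{equation}
Note that $c_0\alpha N\le c_0\kappa<0.9507$. We use Hardy's inequality $r^{-2}\le4|p|^2$, Kato's inequality $r^{-1}\le\frac\pi2|p|$, and the sharp Sobolev and Hardy--Littlewood--Sobolev inequalities \cite{LL} in the form
\begin{equation}\label{eq:sob}
5.477\|f\|_6^2\le\|\nabla f\|^2,\quad 2.7\|u\|_3^2\le\ip{u}{|p|u},\quad
\iint\frac{\rho_1(x)\rho_2(y)}{|x-y|^2}\le7.31\|\rho_1\|_{3/2}\|\rho_2\|_{3/2}.
\end{equation}
The maps $\gamma\mapsto\phi_\gamma$ and $\gamma\mapsto K_\gamma$ are bounded from $\fX$ to the bounded operators, and $0\le K_\gamma\le\phi_\gamma$ for $\gamma\ge0$; see \cite{Sere}. For any symmetric operator $H$ on $H^1$,
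\begin{equation}\label{eq:J}
\Re\ip{u^+-u^-}{Hu}=\ip{u^+}{Hu^+}-\ip{u^-}{Hu^-}.
\end{equation}

Let $[\cdot,\cdot]$ be the inner product on $\dot H^1(\R^3;\R)$ associated with $[\,\cdot\,]$. Then $\int f\rho_\gamma=[f,\phi_\gamma]$ and $U(\gamma)=[\phi_\gamma]^2$. Define
\[
Y(\gamma)=137\alpha\|\rho_\gamma\|_{3/2},\qquad Y(u)=137\alpha\|u\|_3^2,\qquad T(\gamma)=\|M\gamma^{1/2}\|_{\HS}.
\]
For $\eta\in\Gamma$ we have $\eta^2\le\eta$, hence $|K_\eta u(x)|^2\le\alpha^2\rho_\eta(x)\int|u(y)|^2|x-y|^{-2}\,dy$. With \eqref{eq:sob} and H\"older's inequality this gives
\begin{equation}\label{eq:fK}
\|fu\|\le0.13\,[f]\sqrt{Y(u)},\qquad \|K_\eta u\|\le0.02\sqrt{Y(\eta)Y(u)}.
\end{equation}
The same bounds hold for $\|f\gamma^{1/2}\|_{\HS}$ and $\|K_\eta\gamma^{1/2}\|_{\HS}$, with $Y(\gamma)$ in place of $Y(u)$.

\begin{lemma}\label{lem:somm}
We have $e_1>0.508$, $e_3>0.868$ and $\sum_{j\le N}(e_j^{-1}-1)\le6.02$. If $\gamma\in\Gamma$ and $T=T(\gamma)<\infty$, then
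\begin{equation}\label{eq:pauli}
\tr\bigl((D^2-1)\gamma\bigr)\ge T^2-5.7\,T.
\end{equation}
If $u\in H^1$, $\|u\|=1$ and $\tau=\|Mu\|$, then
\begin{equation}\label{eq:onebody}
\|Du\|^2\ge1+\tau^2-2\kappa\tau.
\end{equation}
\end{lemma}

\begin{proof}
The $e_j$ decrease with $\kappa$, so we evaluate \eqref{eq:somm} at $\kappa=118/137$. This gives $e_1=e_2>0.50807$ and $e_3>0.868$. The shells $n=1,\dots,5$ contain $110$ states. Their contributions to $\Sigma=\sum_{j\le118}(1-e_j^2)$, followed by that of the next eight states, are at most
\[
1.484,\quad1.726,\quad1.606,\quad1.554,\quad1.529,\quad0.182.
\]
Thus $\Sigma<2.85^2$. Since $e^{-1}-1=(1-e^2)/(e+e^2)$, the sum of the $e_j^{-1}-1$ is at most $1.937+6.597/1.62<6.02$.

For $m>0$, a dilation turns $M+m\beta$ into $mD$. With $b=\Re\tr(\beta M\gamma)$, the constraints on $\gamma$ give
\[
T^2+2mb=\tr\bigl(((M+m\beta)^2-m^2)\gamma\bigr)\ge-m^2\Sigma.
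\]
Optimizing in $m$ yields $b\ge-\sqrt\Sigma\,T$, and the identity for $m=1$ then gives \eqref{eq:pauli}. For one function, $\Sigma$ is replaced by $1-e_1^2=\kappa^2$.
\end{proof}

For $\kappa$ near $\sqrt3/2$, the norm $\|Mu\|$ controls $\|\nabla u\|$ only with a very large constant. We therefore work with
\[
\cR(g)=\Bigl\|\partial_rg+\frac g{2r}\Bigr\|^2,\qquad \Omega(g)=\|r^{-1}\nabla_{S^2}g\|^2,
\]
which satisfy $\cR(g)+\Omega(g)=\|\nabla g\|^2-\frac14\|g/r\|^2$. The next proof uses partial waves and the Mellin transform, in the spirit of \cite{BRS,MM}. Such estimates were suggested in \cite{Sere} as a way towards heavier atoms.

\begin{lemma}\label{lem:mellin}
If $\gamma\in\Gamma$ and $T(\gamma)<\infty$, then
$\frac{49}{16}\cR(\sqrt{\rho_\gamma})+\frac98\Omega(\sqrt{\rho_\gamma})\le14\,T(\gamma)^2$.
\end{lemma}

\begin{proof}
In the partial wave with index $k\in\mathbb Z\setminus\{0\}$, the operators $M$, $\boldsymbol\alpha\cdot x/r$ and $-\Delta_{S^2}$ act on $L^2(\R_+;\C^2)$ as
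\[
-i\sigma_2\partial_r+\frac{k\sigma_1-\kappa}r,\qquad \sigma_2,\qquad k^2+k\sigma_3,
\]
see \cite[Section 4.6]{Thaller}. Let $u\in C_c^\infty(\R^3\setminus\{0\};\C^4)$. Write each radial function as $r^{1/2}\mathsf w(\log r)$, and let $\xi$ be the Fourier variable of $\mathsf w$. Then $\cR$ has the symbol $\xi^2$, $\Omega$ has the symbol $k^2+k\sigma_3$, and $\|Mu\|^2$ has the symbol $\mathsf m^*\mathsf m$, where
\begin{equation}\label{eq:symbol}
\mathsf m=-\kappa+k\sigma_1+(\xi-\tfrac i2)\sigma_2,\qquad
\mathsf m^*\mathsf m=k^2+\xi^2+\nu^2+k(\sigma_3-2\kappa\sigma_1)-2\kappa\xi\sigma_2,
\end{equation}
and $\nu=(\kappa^2+\frac14)^{1/2}\in[\frac12,1)$.

Choose $\vartheta$ such that $e^{i\vartheta\sigma_2}(\sigma_3-2\kappa\sigma_1)e^{-i\vartheta\sigma_2}=2\nu\sigma_3$, and put $\tilde u=e^{i\vartheta\boldsymbol\alpha\cdot x/r}u$. As a form in $\tilde u$, the difference $\|Mu\|^2-\frac7{32}\cR(\tilde u)-\frac9{112}\Omega(\tilde u)$ has a symbol with off-diagonal entries of modulus $2\kappa|\xi|$ and diagonal entries $d_\pm+\frac{25}{32}\xi^2$, where
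\[
d_\pm=(|k|\pm\nu)^2-\tfrac9{112}|k|(|k|\pm1)\ge0.
\]
Its determinant is nonnegative, because $\kappa^2<0.742$ implies
\[
\tfrac{25}{32}(d_++d_-)\ge\tfrac{25}{16}\bigl(\tfrac{131}{112}+\kappa^2\bigr)\ge4\kappa^2.
\]
Hence $\frac{49}{16}\cR(\tilde u)+\frac98\Omega(\tilde u)\le14\|Mu\|^2$, and by density this holds on $H^1$. We sum over the eigenfunctions of $\gamma$. The lemma follows because $|\tilde u|=|u|$ pointwise, and because $\cR$ and $\Omega$ do not increase when a vector-valued function is replaced by its modulus.
\end{proof}

Let $\cD(\rho)=\iint\rho(x)\rho(y)|x-y|^{-1}\,dx\,dy$. With $\|\nabla g\|^2$ in place of the last bracket, the first inequality below is due to Lions \cite{Lions}.

\begin{lemma}\label{lem:lions}
For $0\le g\in H^1(\R^3)$ and $z\in\R^3$,
\[
\Bigl(\int g^3\Bigr)^2\le\frac{\cD(g^2)}{4\pi}\Bigl(\frac{49}{16}\cR(g)+\frac98\Omega(g)\Bigr),\qquad
\int\frac{g^2}{|x-z|}\le\|g\|\Bigl(\sqrt{\cR(g)+\Omega(g)}+\sqrt{\cR(g)}\Bigr).
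\]
\end{lemma}

\begin{proof}
We may assume $g\in C_c^\infty(\R^3\setminus\{0\})$. Put $\rho=g^2$ and $v=r^{1/2}g$, and denote spherical means by a bar. Then $\cD(\rho)=\cD_1+\cD_2$ and $\cR=\cR_1+\cR_2$, where
\[
\cD_1=\cD(\bar\rho),\quad \cD_2=\cD(\rho-\bar\rho),\quad \cR_1=\cR(\bar g),\quad \cR_2=\cR(g-\bar g).
\]
Since $\Omega\ge2\|(g-\bar g)/r\|^2$, we have
\begin{equation}\label{eq:nonradial}
\int\rho\,(g-\bar g)\le\Bigl(\frac{\cD_2}{4\pi}\Bigr)^{1/2}\|\nabla(g-\bar g)\|\le\Bigl(\frac{\cD_2}{4\pi}\Bigr)^{1/2}\bigl(\cR_2+\tfrac98\Omega\bigr)^{1/2}.
\end{equation}
Let $Q(r)=\int_{|x|<r}\rho$. Then $\cD_1=\int_0^\infty Q^2r^{-2}\,dr$ and $\cR_1=4\pi\int_0^\infty(\bar v')^2r\,dr$. An integration by parts gives
\[
\int\rho\,\bar g=\int_0^\infty Q\bigl(\tfrac12r^{-3/2}\bar v-r^{-1/2}\bar v'\bigr)dr
\le\frac12\int_0^\infty Qr^{-3/2}\bar v\,dr+\Bigl(\frac{\cD_1\cR_1}{4\pi}\Bigr)^{1/2}.
\]
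Define $w\ge0$ by
\[
w(r)^2=\frac{Q(r)}{2\pi r^2}=\int_0^12s\,\overline{v^2}(sr)\,ds.
\]
Then $(w')^2\le\int_0^12s^3\,\overline{(\partial_rv)^2}(sr)\,ds$, so that $4\pi\int_0^\infty(w')^2r\,dr\le\cR$. Where $w>0$, we also have $\bar v\le(w^2+rww')^{1/2}\le w+\frac r2w'$. Since $\int r^{1/2}w^3\,dr=-2\int r^{3/2}w^2w'\,dr$, it follows that
\[
\frac12\int_0^\infty Qr^{-3/2}\bar v\,dr\le-\frac34\int_0^\infty Qr^{-1/2}w'\,dr\le\frac34\Bigl(\frac{\cD_1\cR}{4\pi}\Bigr)^{1/2}.
\]
We add \eqref{eq:nonradial} and apply the Cauchy--Schwarz inequality. As $(\sqrt{\cR_1}+\frac34\sqrt\cR)^2+\cR_2\le\frac{49}{16}\cR$, this proves the first claim.

For the second, let $n=(x-z)/|x-z|$. Using $\operatorname{div}n=2/|x-z|$ and $\nabla g=r^{-1/2}\nabla v-gx/(2r^2)$, we find
\[
\int\frac{g^2}{|x-z|}=-\int g\,n\cdot\nabla g\le\|g\|\sqrt{\cR+\Omega}+\frac12\int\frac{g^2}r.
\]
The same identity for $z=0$ involves only $\partial_rv$, and gives $\frac12\int g^2/r\le\|g\|\sqrt\cR$.
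\end{proof}

\begin{lemma}\label{lem:density}
For $\gamma\in\Gamma$ with $T(\gamma)<\infty$ and for $u\in H^1$,
\begin{equation}\label{eq:density}
Y(\gamma)^3\le153\,U(\gamma)\,T(\gamma)^2,\qquad X(\gamma)\le0.352\,T(\gamma),\qquad Y(u)\le1.6\,\|u\|\,\|Mu\|.
\end{equation}
\end{lemma}

\begin{proof}
The last two lemmas give $\|\rho_\gamma\|_{3/2}^3\le\frac{14}{4\pi}\cD(\rho_\gamma)T(\gamma)^2$, which implies the first bound. For $\gamma$ of rank one we insert $\cD(\rho)\le\frac{4\pi}{5.477}\|\rho\|_{6/5}^2\le\frac{4\pi}{5.477}\|\rho\|_1\|\rho\|_{3/2}$ and obtain the third. Next,
\[
\bigl(\sqrt{\cR+\Omega}+\sqrt\cR\bigr)^2\le\bigl(\tfrac89+\tfrac{16}{31}\bigr)\bigl(\tfrac{49}{16}\cR+\tfrac98\Omega\bigr),
\]
so $\int|u|^2|x-z|^{-1}\le4.436\|u\|\|Mu\|$. Applying this to the columns of $\gamma(\cdot,z)$ and integrating in $z$, we get $X(\gamma)\le4.436\,\alpha\|\gamma\|_{\HS}\|M\gamma\|_{\HS}\le4.436\,\alpha\sqrt N\,T(\gamma)$.
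\end{proof}

\subsection{The truncated mean field}

We fix the convex sets
\begin{equation}\label{eq:sets}
\cB=\{f\in\dot H^1:f\ge0,\ [f]\le3.3\},\qquad \cK=\{\eta\in\Gamma:Y(\eta)\le49,\ X(\eta)\le2.8\}.
\end{equation}
The maximum of $[f,\phi_\gamma]-\frac12[f]^2$ over $\cB$ equals $\frac12U(\gamma)$ when $\sqrt{U(\gamma)}\le3.3$, and is affine in $\sqrt{U(\gamma)}$ beyond that value. In this sense $\cB$ truncates the direct energy convexly.

We call $H(f,\eta)=D+f-K_\eta$, with $f\in\cB$ and $\eta\in\cK$, a \emph{truncated operator}. Since $f,\phi_\eta\in L^6$ and $0\le K_\eta\le\phi_\eta\in L^\infty$, the perturbation is $D$-compact. Thus $H(f,\eta)$ is self-adjoint on $H^1$, with essential spectrum $\{|\lambda|\ge1\}$. By \eqref{eq:fK},
\begin{equation}\label{eq:trunc}
\|fu\|\le0.429\sqrt{Y(u)},\qquad\|K_\eta u\|\le0.14\sqrt{Y(u)}.
\end{equation}
Let $\mu_j(H)$ be the $j$th eigenvalue of $H$ in $(-\frac12,1)$, counted with multiplicity, or $1$ if there are fewer than $j$.

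\begin{lemma}\label{lem:gap}
A truncated operator $H$ has no spectrum in $(-0.9,0.34)$, and $\mu_3(H)\ge0.646$. If $H\le H'$ are truncated operators, then $\mu_j(H)\le\mu_j(H')$ for all $j$.
\end{lemma}

\begin{proof}
Let $\|u\|=1$ and $\bar p=\ip u{|p|u}$. If $u=u^-$, then \eqref{eq:trunc} and \eqref{eq:sob} give $\ip u{fu}\le0.2611\sqrt{\bar p}\le0.2611(\bar p+\frac14)$. Hence
\[
-\ip u{Hu}\ge\sqrt{1-0.2611^2}-\tfrac14\cdot0.2611>0.9.
\]
If $u=u^+$, then \eqref{eq:tix} gives $\ip u{Hu}\ge0.049\,\bar p-0.086\sqrt{\bar p}>-0.1$. By \eqref{eq:J}, $H$ has no eigenvalue in $(-0.9,-0.1]$.

If $H\le H'$, every $H_s=H+s(H'-H)$ with $0\le s\le1$ is a truncated operator, and $\frac d{ds}(H_s+\frac12)^{-1}\le0$. The min-max principle for these resolvents proves the last assertion.

It remains to bound $\mu_1$ and $\mu_3$ when $f=0$. Let $\|u\|=1$ and $d=\|Du\|\ge e_1$. By \eqref{eq:onebody}, $\|Mu\|\le0.8614+\sqrt{d^2-0.258}$. So \eqref{eq:density} and \eqref{eq:trunc} give
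\[
\|(D-K_\eta)u\|\ge\ell(d):=d-0.1771\bigl(0.8614+\sqrt{d^2-0.258}\bigr)^{1/2}.
\]
From $0.1771\sqrt\tau\le0.084+0.0934\,\tau$ we get $\ell(d)\ge\sqrt{0.258(1-0.0934^2)}-0.1645>0.34$. On $[0.868,\infty)$ the function $\ell$ is increasing, and $\ell(0.868)>0.646$. Every three-dimensional subspace of $H^1$ contains a unit vector orthogonal to the first two eigenfunctions of $D$, and for this vector $d\ge e_3$. Hence $\mu_3(D-K_\eta)\ge0.646$.
\end{proof}

\begin{lemma}\label{lem:orbital}
Let $H=D+A$ be a truncated operator and $H\psi=\lambda\psi$, with $\|\psi\|=1$ and $0<\lambda\le1$. Then $\|M\psi\|\le2.5$ and $Y(\psi)\le4$. If $\lambda\le0.646$, then $Y(\psi)\le3.41$. Moreover,
\begin{equation}\label{eq:orbital}
\|D\psi\|^2-1\le-2\ip\psi{A\psi}+\|A\psi\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\ip\psi{A\psi}$ and $\tau=\|M\psi\|$. The equation gives
\begin{equation}\label{eq:square}
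\|D\psi\|^2=\lambda^2-2\lambda a+\|A\psi\|^2.
\end{equation}
Since $\|A\psi\|^2\le0.569^2\cdot1.6\,\tau$, we obtain from \eqref{eq:onebody}
\[
\tau^2-2.241\,\tau+1\le\lambda^2-2\lambda a\le\lambda^2+0.3542\,\lambda\sqrt\tau.
\]
This implies $\tau\le2.5$, and $\tau\le2.13$ if $\lambda\le0.646$. The bounds on $Y(\psi)$ follow from \eqref{eq:density}. The left side is at least $-0.256$, and $\lambda\ge0.34$, so $2a\le1+\lambda$. Therefore
\[
\lambda^2-2\lambda a-1=-2a-(1-\lambda)(1+\lambda-2a)\le-2a.\qedhere
\]
\end{proof}

\section{Spectral reduction at fixed particle number}\label{sec:reduction}

\subsection{The sum of the lowest levels}

We say that $\gamma\in\Gamma$ is \emph{stationary for} $H$ if
\[
\gamma=\sum_jn_j|\psi_j\rangle\langle\psi_j|,\qquad H\psi_j=\lambda_j\psi_j,\qquad 0<\lambda_j\le1,
\]
with orthonormal $\psi_j$. Thus $\gamma$ solves \eqref{eq:main} exactly when it is stationary for $D_\gamma$.

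For a truncated operator $H$, set $S(H)=\sum_{j\le N}(\mu_j(H)-1)$. This is the minimum of $\tr((H-1)\gamma)$ under the constraints $0\le\gamma\le\one_{(0,\infty)}(H)$ and $\tr\gamma\le N$. The set $\cA(H)$ of minimizers is nonempty and convex. Its elements have the form
\begin{equation}\label{eq:bathtub}
\gamma=\one_{(0,\mu)}(H)+\delta,\qquad 0\le\delta\le\one_{\{\mu\}}(H),\qquad \mu=\mu_N(H),
\end{equation}
and they have trace $N$ if $\mu<1$. They are stationary for $H$. By Lemma~\ref{lem:orbital}, $\tr(E\gamma E)\le C$ for all of them, with $C$ depending only on $\kappa$.

\begin{lemma}\label{lem:perturb}
Let $H$ and $H'=H+B$ be truncated operators, and let $\gamma$ be stationary for $H$. Then
\[
S(H')\le\tr\bigl((H'-1)\gamma\bigr)+\cQ_\gamma(B),\qquad
\cQ_\gamma(B):=\sum_jn_j\frac{1.9}{(0.9+\lambda_j)^2}\|B\psi_j\|^2.
\]
\end{lemma}

\begin{proof}
Let $P^\pm$ be the positive and negative spectral projectors of $H'$. Taking $P^+\gamma P^+$ as a trial state gives
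\begin{equation}\label{eq:project}
S(H')\le\tr\bigl((H'-1)\gamma\bigr)+\bigl\|(1+|H'|)^{1/2}P^-\gamma^{1/2}\bigr\|_{\HS}^2.
\end{equation}
This holds for every $\gamma\in\Gamma$, since $H'$ has the form domain $H^{1/2}$. In the stationary case, $P^-\psi_j=-(|H'|+\lambda_j)^{-1}P^-B\psi_j$. It remains to note that $|H'|\ge0.9$ on the range of $P^-$, and that $(1+d)/(d+\lambda_j)^2$ decreases in $d$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $H_n$ be truncated operators and $\gamma_n\in\cA(H_n)$. Along a subsequence, $\gamma_n$ converges weakly to some $\gamma\in\Gamma$, the kernels converge in $L^2_{\rm loc}(\R^6)$, the densities converge in $L^1_{\rm loc}$, and $\phi_{\gamma_n}\rightharpoonup\phi_\gamma$ in $\dot H^1$. If $\|(H_n-H)E^{-1}\|\to0$ for a truncated operator $H$, then $\gamma\in\cA(H)$.
\end{lemma}

\begin{proof}
Take a weak-$*$ limit of $E\gamma_nE$ in the trace class. The kernels are bounded in $H^1(\R^6)$ and the functions $\sqrt{\rho_{\gamma_n}}$ in $H^1(\R^3)$. The first part follows from the Rellich and Sobolev embeddings.

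Under the last assumption, $g(H_n)\to g(H)$ in norm for every $g\in C_0(\R)$. Choosing $g$ with zero set $[0.34,1]$, we obtain $\gamma=\one_{(0,1]}(H)\gamma$. Now choose $g$ supported in $[0,1]$, with $g(\lambda)=\lambda-1$ on $[0.34,1]$. Then $g(H)$ is compact, and
\[
\tr(g(H)\gamma)=\lim\tr(g(H_n)\gamma_n)=\lim S(H_n)=S(H).\qedhere
\]
\end{proof}

\subsection{A uniform estimate and the maximization}

The next lemma shows that the constraint $[f]\le3.3$ is inactive. It also provides the density bound needed for concavity.

\begin{lemma}\label{lem:uniform}
Let $\eta\in\cK$, $\gamma\in\Gamma$, $q=\sqrt{U(\gamma)}$ and $f=\min\{1,3.3/q\}\,\phi_\gamma$. If $\gamma$ is stationary for $H(f,\eta)$, then
\[
q<3.3,\qquad Y(\gamma)\le33,\qquad X(\gamma)\le2.4.
\]
In particular, $f=\phi_\gamma$ and $\gamma\in\cK$.
\end{lemma}

\begin{proof}
Write $T=T(\gamma)$ and $Y=Y(\gamma)$; both are finite by Lemma~\ref{lem:orbital}. We have $\int f\rho_\gamma=[f]\,q$, and $\tr(K_\eta\gamma)\le\sqrt{X(\eta)X(\gamma)}\le\sqrt T$ by \eqref{eq:density}. Summing \eqref{eq:orbital} with the weights $n_j$ and using \eqref{eq:pauli} and \eqref{eq:fK}, we obtain
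\begin{equation}\label{eq:key}
T^2-5.7\,T+2[f]\,q\le2\sqrt T+(0.13[f]+0.14)^2\,Y,\qquad Y^3\le153\,q^2T^2.
\end{equation}

By the arithmetic-geometric mean inequality, $(qT)^{2/3}\le\frac13(3.4\,q+T^2/2.89)$. Hence $0.569^2\,Y\le2q+0.2\,T^2$. With $2\sqrt T\le2+T/2$, inequality \eqref{eq:key} gives
\[
0.8\,(T-3.875)^2+2q\,([f]-1)\le14.02.
\]
If $q\ge3.3$, the second term is at least $15.18$. So $q<3.3$ and $[f]=q$. The inequality now reads $0.8(T-3.875)^2+2(q-0.5)^2\le14.52$, and the Cauchy--Schwarz inequality yields
\[
T+2q\le4.875+\sqrt{14.52\cdot3.25}<11.75.
\]
Since $qT\le(T+2q)^2/8$, we get $Y\le36$.

We insert this bound and $2\sqrt T\le2.28+0.44\,T$ in \eqref{eq:key}. The result is
\[
(T-3.07)^2+1.39\,(q-0.475)^2\le12.73.
\]
Thus $T\le6.64$, so that $X(\gamma)\le2.4$. Also $T+2q\le4.02+\sqrt{12.73\,(1+4/1.39)}<11.05$. Hence $qT<15.27$ and $Y^3<35700<33^3$.
\end{proof}

We now consider $\cF(f,\eta)=S(H(f,\eta))-\frac12[f]^2+\frac12X(\eta)$ on $\cB\times\cK$, and define the reduced functional by
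\[
J(\eta)=\sup_{f\in\cB}\cF(f,\eta),\qquad\eta\in\cK.
\]
Completing the squares shows that, for every $\gamma\in\Gamma$,
\begin{equation}\label{eq:squares}
\tr\bigl((H(f,\eta)-1)\gamma\bigr)-\tfrac12[f]^2+\tfrac12X(\eta)=\cE(\gamma)-\tfrac12[f-\phi_\gamma]^2+\tfrac12X(\eta-\gamma).
\end{equation}

\begin{lemma}\label{lem:concave}
Let $\eta\in\cK$ and $\phi_\gamma\in\cB$, and let $\gamma$ be stationary for $H(\phi_\gamma,\eta)$. Then
\begin{equation}\label{eq:Q}
\cQ_\gamma(h)\le0.495\,[h]^2\qquad\text{for all }h\in\dot H^1.
\end{equation}
Consequently, for all $f\in\cB$,
\begin{equation}\label{eq:concave}
\cF(f,\eta)\le\cE(\gamma)+\tfrac12X(\eta-\gamma)-0.005\,[f-\phi_\gamma]^2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap}, at most two of the $\lambda_j$ lie below $0.646$, and none lies below $0.34$. The weight $1.9/(0.9+\lambda_j)^2$ is at most $1.236$ for these two, and at most $0.795$ for the others. By \eqref{eq:fK} and Lemmas~\ref{lem:orbital} and~\ref{lem:uniform},
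\[
\cQ_\gamma(h)\le0.13^2\,(0.795\cdot33+2\cdot0.441\cdot3.41)\,[h]^2\le0.495\,[h]^2.
\]
Lemma~\ref{lem:perturb} and \eqref{eq:squares} then give \eqref{eq:concave}.
\end{proof}

\begin{proposition}\label{prop:fiber}
For every $\eta\in\cK$ there is $\gamma\in\cK$ such that $\phi_\gamma\in\cB$, $\gamma\in\cA(H(\phi_\gamma,\eta))$ and
\begin{equation}\label{eq:Jvalue}
J(\eta)=\cF(\phi_\gamma,\eta)=\cE(\gamma)+\tfrac12X(\eta-\gamma).
\end{equation}
\end{proposition}

\begin{proof}
Abbreviate $S(f)=S(H(f,\eta))$ and $\cA(f)=\cA(H(f,\eta))$. If $f_n\rightharpoonup f$ in $\cB$, then $(f_n-f)^2\rightharpoonup0$ in $L^3$. Lemma~\ref{lem:perturb}, applied to an element of $\cA(f)$, gives $\limsup S(f_n)\le S(f)$. So $\cF(\cdot,\eta)$ has a maximizer $f$ in the weakly compact set $\cB$.

Let $g\in\cB$, $h=g-f$, $0<s<1$ and $\gamma_s\in\cA(f+sh)$. Lemma~\ref{lem:perturb} and the maximality of $f$ give
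\[
s\,[h,\phi_{\gamma_s}]-Cs^2\le S(f+sh)-S(f)\le s\,[h,f]+\tfrac12s^2[h]^2.
\]
Letting $s\to0$ and using Lemma~\ref{lem:closed}, we find $\gamma\in\cA(f)$ with $[g-f,\phi_\gamma-f]\le0$. The set $\{\phi_\gamma:\gamma\in\cA(f)\}$ is convex, and it is weakly compact by the same lemma. By the minimax theorem, one $\gamma$ works for all $g\in\cB$.

This means that $f$ is the projection of $\phi_\gamma$ onto $\cB$. As $\phi_\gamma\ge0$, we have $f=\min\{1,3.3/[\phi_\gamma]\}\phi_\gamma$. Lemma~\ref{lem:uniform} shows that $f=\phi_\gamma$ and $\gamma\in\cK$, and \eqref{eq:Jvalue} follows from \eqref{eq:squares}.
\end{proof}

\section{Existence for the reduced problem}\label{sec:existence}

Set $J_*=\inf_{\cK}J$. It is finite, since $J(\eta)\ge\cF(0,\eta)\ge-N$. We need the following standard binding lemma; compare \cite{Lions,ES99}.

\begin{lemma}\label{lem:binding}
If $\gamma\in\Gamma$ and $\tr\gamma<Z$, then $D_\gamma$ has infinitely many eigenvalues in $(0,1)$.
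\end{lemma}

\begin{proof}
Let $\varphi$ range over the unit sphere of a finite-dimensional space of radial functions in $C_c^\infty(\R^3)$. Fix a unit vector $\zeta\in\C^2$, and put
\[
\varphi_L=L^{-3/2}\varphi(\cdot/L),\qquad u=\bigl(\varphi_L\zeta,\,-\tfrac i2\boldsymbol\sigma\cdot\nabla\varphi_L\,\zeta\bigr).
\]
Then $\|(D_0-1)u\|=O(L^{-2})$, and $\|(D_\gamma-1)u\|=O(L^{-1})$ by Hardy's inequality. Since $|u|$ is radial and $K_\gamma\ge0$, Newton's theorem gives
\begin{align*}
\|(D_\gamma-\tfrac12)u\|^2-\tfrac14\|u\|^2&=\ip u{(D_\gamma-1)u}+\|(D_\gamma-1)u\|^2\\
&\le-\alpha(Z-\tr\gamma)\int\frac{|u|^2}r+O(L^{-2}).
\end{align*}
For large $L$ this is negative, uniformly in $\varphi$. The dimension is arbitrary, so the min-max principle proves the claim.
\end{proof}

\begin{proposition}\label{prop:exist}
Problem \eqref{eq:main} has a solution $\gamma$ with $\cE(\gamma)=J_*$.
\end{proposition}

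\begin{proof}
Let $J(\eta_n)\to J_*$. Let $\gamma_n$ be given by Proposition~\ref{prop:fiber}, and put $H_n=H(\phi_{\gamma_n},\eta_n)$. As in the damping algorithm of \cite{CL}, we test $J$ at $\eta_n^s=\eta_n+s(\gamma_n-\eta_n)\in\cK$, where $0<s<1$. By \eqref{eq:trunc}, the numbers $\cQ_{\gamma_n}(K_{\gamma_n}-K_{\eta_n})$ are bounded. So \eqref{eq:Q} and Young's inequality give
\[
\cQ_{\gamma_n}\bigl(h-s(K_{\gamma_n}-K_{\eta_n})\bigr)\le\tfrac12[h]^2+Cs^2
\]
for all $h\in\dot H^1$. From Lemma~\ref{lem:perturb}, \eqref{eq:squares} and \eqref{eq:Jvalue} we deduce
\[
J_*\le J(\eta_n^s)\le\cE(\gamma_n)+\tfrac12(1-s)^2X(\eta_n-\gamma_n)+Cs^2\le J(\eta_n)-\tfrac s2X(\eta_n-\gamma_n)+Cs^2.
\]
Letting $n\to\infty$ and then $s\to0$, we obtain $X(\eta_n-\gamma_n)\to0$. Hence $\cE(\gamma_n)\to J_*$. The Cauchy--Schwarz and Kato inequalities give $\|K_{\eta_n-\gamma_n}u\|^2\le\frac\pi2\alpha X(\eta_n-\gamma_n)\ip u{Eu}$, so that
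\begin{equation}\label{eq:almost}
\|(H_n-D_{\gamma_n})E^{-1}\|\to0.
\end{equation}

Let $\gamma$ be a limit of $\gamma_n$ as in Lemma~\ref{lem:closed}. We claim that $\tr\gamma=N$. For $u\in C_c^\infty$ we have $\phi_{\gamma_n}u\to\phi_\gamma u$ in $L^2$. Also $K_{\gamma_n}u\to K_\gamma u$ in $L^2$, because
\[
|K_{\gamma_n-\gamma}u(x)|^2\le\frac{C_u}{1+|x|^2}\int_{\operatorname{supp}u}|(\gamma_n-\gamma)(x,y)|^2\,dy.
\]
Thus $H_n\to D_\gamma$ in the strong resolvent sense. Suppose that $\tr\gamma<N$. By Lemma~\ref{lem:binding}, there is $\varepsilon\in(0,0.04)$ such that $\mu_N(H_n)\le1-\varepsilon$ for large $n$. In particular, $\tr\gamma_n=N$.

Let $W_n=\phi_{\gamma_n}-K_{\gamma_n}$, so that $0\le W_n\le\phi_{\gamma_n}$. By \eqref{eq:J} and \eqref{eq:tix},
\[
\|(D_0+W_n-\lambda)v\|\ge\varepsilon\|v\|\qquad\text{for }v\in H^1,\ 0<\lambda\le1-\varepsilon.
\]
Let $0\le\chi\le1$ vanish for $r\le R$, equal $1$ for $r\ge2R$, and have Lipschitz constant $1/R$. The operators $\chi/r$, $[D_0,\chi]$ and $[K_{\gamma_n},\chi]$ have norm at most $C/R$. We apply the last inequality to $v=\chi\psi$, where $\psi$ is a normalized eigenfunction of $H_n$ occupied in $\gamma_n$. By \eqref{eq:almost}, $\varepsilon\|\chi\psi\|\le C/R+o(1)$, uniformly in $\psi$. So the densities $\rho_{\gamma_n}$ are tight, and $\tr\gamma=N$. This contradiction proves the claim.

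Weak convergence of nonnegative operators, together with convergence of their traces, implies convergence in trace norm \cite[Chapter~2]{Simon}. Interpolating with the bound on $\tr(E\gamma_nE)$, we get $\gamma_n\to\gamma$ in $\fX$. Hence $\cE(\gamma)=J_*$, the operator $D_\gamma=H(\phi_\gamma,\gamma)$ is truncated, and $\|(H_n-D_\gamma)E^{-1}\|\to0$. By Lemma~\ref{lem:closed}, $\gamma\in\cA(D_\gamma)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

To compare $J_*$ with the energy of an arbitrary solution, we must show that its mean field lies in $\cB\times\cK$. No bound on the solution is assumed.

\begin{proposition}\label{prop:all}
Every solution $\gamma\in\Gamma$ of \eqref{eq:main} satisfies $\phi_\gamma\in\cB$ and $\gamma\in\cK$.
\end{proposition}

\begin{proof}
We drop the argument $\gamma$ from $T,U,X,Y$. The operator $W=\phi_\gamma-K_\gamma$ is bounded and nonnegative, so $T<\infty$. Let $\theta$ be the least constant such that $\ip u{\phi_\gamma u}\le\theta\ip u{Eu}$ whenever $u=u^-$. By \eqref{eq:sob} and $1+|p|\le\sqrt2E$, we have $\|u\|\sqrt{Y(u)}\le0.431\ip u{Eu}$. Hence \eqref{eq:tix} and \eqref{eq:fK} give
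\begin{equation}\label{eq:theta}
\theta\le\min\bigl\{0.9507,\ 0.05603\sqrt U\bigr\}.
\end{equation}

For $v\in L^2$ and $u=D^{-1}v$, identity \eqref{eq:J} and \eqref{eq:tix} yield
\[
\ip v{D^{-1}v}=2\Re\ip{u^-}v+\ip{u^+}{Du^+}-\ip{u^-}{Du^-}\ge2\Re\ip{u^-}v+\ip{u^-}{Eu^-}\ge-\|E^{-1/2}v^-\|^2.
\]
Let $D_\gamma\psi=\lambda\psi$ with $\|\psi\|=1$ and $0<\lambda\le1$, and put $a=\ip\psi{W\psi}$. For $v=W\psi=(\lambda-D)\psi$, the left side equals $\lambda^2\ip\psi{D^{-1}\psi}-\lambda-a$. The right side is at least $-\theta a$, because $\|E^{-1/2}\Lambda^-W^{1/2}\|^2\le\theta$. Therefore
\[
(1-\theta)\,a\le\lambda^2\ip\psi{D^{-1}\psi}-\lambda\le\ip\psi{(D^{-1}-1)_+\psi}.
\]
Summing over the orbitals and using Lemma~\ref{lem:somm}, we obtain
\begin{equation}\label{eq:first}
(1-\theta)(U-X)\le6.02.
\end{equation}
Since $a\ge0$, identity \eqref{eq:square} also gives $\|D\psi\|^2-1\le\|W\psi\|^2$. By \eqref{eq:pauli} and \eqref{eq:fK},
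\begin{equation}\label{eq:second}
T^2-5.7\,T\le Y\bigl(0.13\sqrt U+0.02\sqrt Y\bigr)^2.
\end{equation}

Suppose that $U-X\le c$. By \eqref{eq:density}, $U\le c+0.352\,T$ and $Y^3\le153\,(c+0.352\,T)\,T^2$. Insert these bounds in \eqref{eq:second} and divide by $T^2$. The left side then increases with $T$, and the right side decreases. So if the resulting inequality fails at $T=T_0$, then $T<T_0$. We use this three times. In the table, the last four columns are evaluated at $T=T_0$.
\[
\begin{array}{c|c|c|c|c|c}
c&T_0&U\le&Y\le&\text{left side of \eqref{eq:second}}&\text{right side of \eqref{eq:second}}\\\hline
122.2&40&136.3&322&1372&<1140\\
17.5&10&21.02&68.6&43&<40\\
8.11&7.7&10.83&46.2&15.4&<14.8
\end{array}
\]
The first value of $c$ comes from \eqref{eq:first} with $\theta\le0.9507$. Each later value comes from \eqref{eq:first}, \eqref{eq:theta} and the bound on $U$ in the preceding row. The last row gives $U<3.3^2$, $Y<49$ and $X\le0.352\cdot7.7<2.8$.
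\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $\gamma$ be any solution. By Proposition~\ref{prop:all}, Lemma~\ref{lem:concave} applies with $\eta=\gamma$. If $f$ maximizes $\cF(\cdot,\gamma)$ on $\cB$, then
\begin{equation}\label{eq:chain}
J_*\le J(\gamma)=\cF(f,\gamma)\le\cE(\gamma)-0.005\,[f-\phi_\gamma]^2.
\end{equation}
Together with Proposition~\ref{prop:exist}, this shows that $\cE_*=J_*$ and that both infima are attained.

If $\cE(\gamma)=\cE_*$, then \eqref{eq:chain} forces $f=\phi_\gamma$ and $\cF(\phi_\gamma,\gamma)=\cE(\gamma)$. By \eqref{eq:squares}, this means that $\tr((D_\gamma-1)\gamma)=S(D_\gamma)$. So $\gamma\in\cA(D_\gamma)$, and \eqref{eq:bathtub} holds with $H=D_\gamma$. If $\tr\gamma<Z$, Lemma~\ref{lem:binding} gives $\mu<1$, and hence $\tr\gamma=N$. Otherwise $\tr\gamma=N=Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:min}}\label{sec:min}

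A state $\gamma\in\Gamma^+$ need not commute with $D_\gamma$, so Lemma~\ref{lem:perturb} is not available. We replace the eigenvalue equation by the semigroup. Put
\[
\gamma_s=e^{-s|D_\gamma|}\,\gamma\,e^{-s|D_\gamma|},\qquad I(\gamma)=\int_0^\infty Y(\gamma_s)\,ds.
\]

\subsection{A comparison criterion}

\begin{lemma}\label{lem:semigroup}
Let $\gamma\in\Gamma^+$, let $H$ be a truncated operator, and let $P^-=\one_{(-\infty,0)}(H)$. Then
\begin{equation}\label{eq:semigroup}
\bigl\||H|^{1/2}P^-\gamma^{1/2}\bigr\|_{\HS}^2\le\frac12\int_0^\infty\bigl\|(H-D_\gamma)\gamma_s^{1/2}\bigr\|_{\HS}^2\,ds.
\end{equation}
If $\gamma\in\cK$ and $I(\gamma)\le28$, then $\cE(\gamma)\ge\cE_*$.
\end{lemma}

\begin{proof}
Let $\psi$ lie in the range of $\gamma$, and put $\psi_s=e^{-s|D_\gamma|}\psi$. Then $\partial_s\psi_s=-D_\gamma\psi_s$. Differentiating $e^{-s|H|}P^-\psi_s$ gives
\[
P^-\psi=-\int_0^\infty e^{-s|H|}P^-(H-D_\gamma)\psi_s\,ds.
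\]
Pair this with $|H|^{1/2}v$ and use $\int_0^\infty\||H|^{1/2}e^{-s|H|}v\|^2\,ds=\frac12\|v\|^2$. The Cauchy--Schwarz inequality and a sum over the eigenfunctions of $\gamma$ give \eqref{eq:semigroup}.

Now let $\gamma\in\cK$, let $f$ maximize $\cF(\cdot,\gamma)$, and take $H=H(f,\gamma)$. Then $H-D_\gamma=f-\phi_\gamma$, and $1+|H|\le\frac{19}9|H|$ on the range of $P^-$. From \eqref{eq:project}, \eqref{eq:squares}, \eqref{eq:semigroup} and \eqref{eq:fK} we obtain
\[
\cE_*\le\cF(f,\gamma)\le\cE(\gamma)-\Bigl(\frac12-\frac{19}{18}\cdot0.13^2\,I(\gamma)\Bigr)[f-\phi_\gamma]^2.
\]
The bracket is positive if $I(\gamma)\le28$.
\end{proof}

\subsection{Coercivity and completion of the proof}

\begin{lemma}\label{lem:coercive}
Assume $2N+3Z\le270$. If $\gamma\in\Gamma^+$ and $\cE(\gamma)\le0$, then $I(\gamma)\le17.8$ and $\gamma\in\cK$.
\end{lemma}

\begin{proof}
The point $(Z,N)$ lies in the triangle with vertices $(0,0)$, $(54,54)$ and $(90,0)$. Checking these vertices shows that
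\begin{equation}\label{eq:triangle}
N\le17.8\cdot5.4\,(1-c_0Z/137),\qquad N\le132\,(0.987-1.45\,Z/137).
\end{equation}
With $\psi_s$ as above, \eqref{eq:J} and \eqref{eq:tix} give
\[
-\frac d{ds}\bigl(\|\psi_s^+\|^2-\|\psi_s^-\|^2\bigr)=2\Re\ip{\psi_s^+-\psi_s^-}{D_\gamma\psi_s}\ge2(1-c_0\kappa)\ip{\psi_s}{E\psi_s}.
\]
Hence $\int_0^\infty\tr(E\gamma_s)\,ds\le N/(2-2c_0\kappa)$. By \eqref{eq:sob} and \eqref{eq:triangle}, $I(\gamma)\le17.8$.

Let $\mathcal P=\tr(|p|\gamma)$. Then $Y=Y(\gamma)\le\mathcal P/2.7$, and $X=X(\gamma)\le\frac\pi2\alpha\mathcal P$ by Kato's inequality. We apply \eqref{eq:semigroup} with $H=D$ and use $\cE(\gamma)\le0$. With $U=U(\gamma)$, this gives
\begin{equation}\label{eq:absD}
\begin{aligned}
\tr(|D|\gamma)&\le N-\tfrac12U+\tfrac12X+17.8\,\bigl(0.13\sqrt U+0.02\sqrt Y\bigr)^2\\
&\le N+\tfrac12X+0.018\,Y\le N+0.013\,\mathcal P,
\end{aligned}
\end{equation}
where the second step is a maximization over $U$.

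For a lower bound, consider \eqref{eq:symbol} with $\kappa=0$, and put $t=k^2+\xi^2\ge1$. Since $(t+\frac14)^2-k^2\ge(t-\frac14)^2\ge\frac9{16}t$, we have $k\sigma_1+\xi\sigma_2\le\frac43(t+\frac14+k\sigma_3)$. This says that $\Re\ip{-i\boldsymbol\alpha\cdot\nabla u}{u/r}\le\frac43\|\nabla u\|^2$, and so $\|Mu\|\ge(1-\frac43\kappa)\|\nabla u\|$. By \eqref{eq:onebody}, $\|Du\|^2\ge(1-\kappa^2)\|Mu\|^2$. The square root is operator monotone and $\kappa<0.66$, so
\[
|D|\ge\bigl(1-\tfrac43\kappa\bigr)\sqrt{1-\kappa^2}\,|p|\ge(1-1.45\,\kappa)\,|p|.
\]
Now \eqref{eq:absD} and \eqref{eq:triangle} give $\mathcal P\le132$. Thus $Y<49$ and $X<2.8$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:min}]
Since $0$ solves \eqref{eq:main}, we have $\cE_*\le0$. The global statement therefore follows from Lemmas~\ref{lem:semigroup} and~\ref{lem:coercive}.

We turn to the local statement. Proposition~\ref{prop:all} and Lemma~\ref{lem:uniform} give $Y(\gamma_*)\le33$ and $X(\gamma_*)\le2.4$. So every $\gamma\in\Gamma$ close enough to $\gamma_*$ in $\fX$ lies in $\cK$. Since $D_{\gamma_*}\ge D$, Lemma~\ref{lem:gap} gives $\mu_j(D_{\gamma_*})\ge e_j$. We treat the two lowest orbitals separately, by Lemma~\ref{lem:orbital}, and obtain
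\[
I(\gamma_*)\le\frac{33}{2\cdot0.868}+\frac{2\cdot4}{2\cdot0.508}<27.
\]

By Lemma~\ref{lem:semigroup}, it remains to prove that $I(\gamma)\to I(\gamma_*)$ as $\gamma\to\gamma_*$ in $\Gamma^+$. In this limit $\|D_\gamma-D_{\gamma_*}\|\to0$. Hence $|D_\gamma|\ge\frac12$, and the norms $\||D_\gamma|^{1/2}u\|$ are uniformly equivalent to the norm of $H^{1/2}$. It follows that $Y(\gamma_s)\le Ce^{-s}$. For fixed $s>0$, the operator $Ee^{-s|D_\gamma|}=ED_\gamma^{-1}\cdot D_\gamma e^{-s|D_\gamma|}$ converges in norm, so $Y(\gamma_s)\to Y((\gamma_*)_s)$. Dominated convergence finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} R. Brummelhuis, N. R\"ohrl, H. Siedentop, Stability of the relativistic electron-positron field of atoms in Hartree--Fock approximation: heavy elements, Doc. Math. 6 (2001), 1--9.

\bibitem{BJ} B. Buffoni, L. Jeanjean, Minimax characterization of solutions for a semi-linear elliptic equation with lack of compactness, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 377--404.

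\bibitem{CL} E. Canc\`es, C. Le Bris, Can we outperform the DIIS approach for electronic structure calculations?, Int. J. Quantum Chem. 79 (2000), 82--90.

\bibitem{CMPS} I. Catto, L. Meng, \'E. Paturel, \'E. S\'er\'e, Existence of minimizers for the Dirac--Fock model of crystals, arXiv:2212.01142.

\bibitem{ELS} M. J. Esteban, M. Lewin, \'E. S\'er\'e, Variational methods in relativistic quantum mechanics, Bull. Amer. Math. Soc. 45 (2008), 535--593.

\bibitem{ES99} M. J. Esteban, \'E. S\'er\'e, Solutions of the Dirac--Fock equations for atoms and molecules, Comm. Math. Phys. 203 (1999), 499--530.

\bibitem{ES01} M. J. Esteban, \'E. S\'er\'e, Nonrelativistic limit of the Dirac--Fock equations, Ann. Henri Poincar\'e 2 (2001), 941--961.

\bibitem{EPS} W. D. Evans, P. Perry, H. Siedentop, The spectrum of relativistic one-electron atoms according to Bethe and Salpeter, Comm. Math. Phys. 178 (1996), 733--746.

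\bibitem{FLT} S. Fournais, M. Lewin, A. Triay, The Scott correction in Dirac--Fock theory, Comm. Math. Phys. 378 (2020), 569--600.

\bibitem{Harris} J. Harris, Simplified method for calculating the energy of weakly interacting fragments, Phys. Rev. B 31 (1985), 1770--1779.

\bibitem{HuS} M. Huber, H. Siedentop, Solutions of the Dirac--Fock equations and the energy of the electron-positron field, Arch. Ration. Mech. Anal. 184 (2007), 1--22.

\bibitem{Lieb} E. H. Lieb, Variational principle for many-fermion systems, Phys. Rev. Lett. 46 (1981), 457--459.

\bibitem{LL} E. H. Lieb, M. Loss, Analysis, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{LS} E. H. Lieb, B. Simon, The Hartree--Fock theory for Coulomb systems, Comm. Math. Phys. 53 (1977), 185--194.

\bibitem{Lions} P.-L. Lions, Solutions of Hartree--Fock equations for Coulomb systems, Comm. Math. Phys. 109 (1987), 33--97.

\bibitem{Meng} L. Meng, On the relativistic effect in the Dirac--Fock theory, arXiv:2503.21405.

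\bibitem{MM} S. Morozov, D. M\"uller, Lower bounds on the moduli of three-dimensional Coulomb--Dirac operators via fractional Laplacians with applications, J. Math. Phys. 58 (2017), 072302.

\bibitem{Pat} \'E. Paturel, Solutions of the Dirac--Fock equations without projector, Ann. Henri Poincar\'e 1 (2000), 1123--1157.

\bibitem{Sere} \'E. S\'er\'e, A new definition of the Dirac--Fock ground state, Comm. Math. Phys. 404 (2023); arXiv:2211.10196.

\bibitem{Simon} B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Thaller} B. Thaller, The Dirac Equation, Springer, 1992.

\bibitem{Tix} C. Tix, Strict positivity of a relativistic Hamiltonian due to Brown and Ravenhall, Bull. London Math. Soc. 30 (1998), 283--290.

\bibitem{WC} H. Wang, X. Chang, Normalized solutions and small mass asymptotics for a nonlinear Dirac equation with a singular weight and competing powers, arXiv:2610.39310.

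\end{thebibliography}
\end{document}
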